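# Attainable $A_{1g}$ electronic Raman spectra of superconducting cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the LDA bands of YBCO and a $d_{x^2-y^2}$ gap, the screened BCS theory of Raman scattering puts the $A_{1g}$ and $B_{1g}$ peaks close together, whereas the measured frequencies differ by a factor of two. That theory assumes a separable pairing interaction. We remove this assumption and determine all $A_{1g}$ spectra compatible with a given Fermi surface, Raman vertex and nodal gap. Let the subleading eigenvalues of the gap equation be at most $r$ times the leading one. A spectrum is then attainable if and only if it obeys one sum rule and one inequality on the imaginary frequency axis. For every band structure, halving the mean $A_{1g}$ frequency requires $r\ge3/4$. At $r=3/4$ the whole line shape can be moved to half its frequency, with the gap and the $B_{1g}$ and $B_{2g}$ spectra unchanged. We also bound the broadened spectrum at each frequency, find the strongest undamped line that an energy-independent interaction can produce, and bound the shift due to screening.

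## I. INTRODUCTION

Below $T_c$, the electronic Raman spectra of the cuprates show polarization-dependent peaks. The $B_{1g}$ and $B_{2g}$ spectra are well described by pair breaking across a $d_{x^2-y^2}$ gap of amplitude $\Delta_0$. The position and strength of the $A_{1g}$ peak are a long-standing problem [1].

The standard theory goes back to Abrikosov and Genkin [2] and to Klein and Dierker [3]. Strohm and Cardona [4] evaluated it with the LDA bands of YBa$_2$Cu$_3$O$_7$ (Y-123) and YBa$_2$Cu$_4$O$_8$ (Y-124). They found the $B_{1g}$ peak at $2\Delta_0$, and the $A_{1g}$ peak at $2\Delta_0$ (Y-123) or $1.6\Delta_0$ (Y-124). They concluded that a simple $d$-wave gap cannot give both measured frequencies. Model vertices can give a lower $A_{1g}$ peak [5], but the result is sensitive to the vertex and the bands [6,7]. Other proposals add spin fluctuations [8], an $\eta$ mode [9], or the Higgs mode [10].

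Subleading pairing channels also affect the spectra, through modes of the Bardasis–Schrieffer [11] and Leggett [12] type. Studies of particular $d$-wave models found damped modes and small effects [5,13]. Cea and Benfatto [14] and Maiti, Chubukov and Hirschfeld [15] showed that the usual screening term is itself a pairing vertex correction. Yamazaki and Morimoto [16] recently gave a general gauge-invariant formula, and found intraband modes between pairing components of equal symmetry.

Each of these works computes the spectrum of a given interaction. The interaction in the cuprates is unknown, however, so a failure of such a calculation need not be a failure of the theory. Here we ask which spectra *any* static pairing interaction can produce, and give a necessary and sufficient condition. To our knowledge, no such condition has been obtained before. All results are analytic.

Section II defines the model, and Sec. III derives its Raman susceptibility. Section IV characterizes the attainable spectra, and Sec. V treats the position of the peak. Section VI relates the results to experiment. The construction needed for the main theorem is given in Appendix A.

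## II. BAND STRUCTURE AND PAIRING INTERACTION

We consider a clean tetragonal superconductor at $T=0$, with any number of Fermi surface (FS) sheets in two or three dimensions. We use FS integration,
$$\sum_{\bf k}=\int d\mu\int_{-\omega_c}^{\omega_c}d\xi ,\qquad (x,y)=\sum_{\bf k}x_{\bf k}y_{\bf k},$$
where $d\mu$ is the density of states on the FS and $\omega_c>\Delta_0$.

The gap $\Delta$ and the Raman vertex $\gamma$ are bounded real functions on the FS, of symmetry $B_{1g}$ and $A_{1g}$ respectively. The vertex is not constant. The gap is nonzero almost everywhere, has maximum modulus $\Delta_0$, and has nodes: the region $|\Delta|<\delta$ has positive measure for every $\delta>0$. We write
$$E=\sqrt{\xi^2+\Delta^2},\qquad D=4E^2,\qquad n=\Delta/E^{3/2}.$$

In terms of Anderson's pseudospins [17], the Hamiltonian with a Raman source $h(t)$ is
$$H=\sum_{\bf k}2(\xi-h\gamma)s^z_{\bf k}-\sum_{{\bf kk}'}V_{{\bf kk}'}(s^x_{\bf k}s^x_{{\bf k}'}+s^y_{\bf k}s^y_{{\bf k}'}).\tag{1}$$
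The kernel $V$ is real, symmetric, invariant under the point group, and even in $\xi$ and in $\xi'$. It may otherwise depend on energy. We assume that
$$S=(2E)^{-1/2}\,V\,(2E)^{-1/2}$$
is a bounded operator.

Let $\mathcal H$ be the space of square-integrable $B_{1g}$ functions that are even in $\xi$. The gap equation $\Delta=V(\Delta/2E)$ reads $Sa=a$, with $a=D^{1/2}n$. Let $\Pi$ be the projector on $a$.

For $0\le r<1$, we denote by $\mathcal V_r$ the class of interactions with
$$Sa=a,\qquad S\le r\ \text{ on the complement of $a$ in }\mathcal H .\tag{2}$$
All of them produce the same gap. The number $r$ bounds the ratio of the subleading to the leading eigenvalue of the $T=0$ gap equation, within the symmetry of the gap. Repulsive channels are unrestricted. The separable interaction is $S=\Pi$.

The interactions that we construct vanish outside $\mathcal H$, so that $V\le2E$. For $h=0$ the mean-field energy is then at least $\sum_{\bf k}[2\xi s^z+2E((s^z)^2-\tfrac14)]$. The state ${\bf s}=(\Delta,0,-\xi)/2E$ minimizes this expression and attains it. It is therefore a mean-field ground state.

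## III. GENERAL THEORY

### A. The equation of motion

We treat Eq. (1) in the random phase approximation. Write the deviation of a pseudospin as $(q\,{\bf t}+p\,\hat{\bf y})/\sqrt2$, with ${\bf t}=(\xi,0,\Delta)/E$. The variables $q$ and $p$ are canonically conjugate. With $\eta=\xi/E$, the energy to second order is
$$\tfrac12\big(q,(2E-\eta V\eta)q\big)+\tfrac12\big(p,(2E-V)p\big)-\sqrt2\,h\,(\gamma\Delta/E,\,q).$$
Eliminating $p$ and setting $Q=(2E)^{1/2}q$ gives
$$\ddot Q=-K\big[(1-\eta S\eta)Q-h\gamma n\big],\qquad K=D^{1/2}(1-S)D^{1/2}.\tag{3}$$

The induced Raman density is $(\gamma n,Q)$. The source $\gamma n$ lies in $\mathcal H$, and so does $Q$. Since $\eta Q$ is odd in $\xi$, the amplitude term $\eta S\eta Q$ vanishes.

The gap equation gives $Kn=0$. The induced charge $(n,Q)$ therefore vanishes, and the long-range Coulomb interaction has no further effect, as in Refs. [14,15].

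A $B_{1g}$ or $B_{2g}$ vertex drives a $Q$ outside $\mathcal H$. Changing $V$ inside $\mathcal H$ thus leaves these two spectra unchanged.

### B. The Raman susceptibility

Define $\bar\gamma=(n,\gamma n)/(n,n)$ and $b=(\gamma-\bar\gamma)n$. Equation (3) yields
$$\chi(\zeta)=\Big(b,\frac{K}{K-\zeta^2}\,b\Big)=\int\frac{\omega^2\,d\nu(\omega)}{\omega^2-\zeta^2},\qquad d\nu=\frac2\pi\,{\rm Im}\chi(\omega)\,\frac{d\omega}{\omega}.\tag{4}$$
The scattering efficiency is proportional to ${\rm Im}\chi$. We call $\nu$ the spectrum and its mass the weight. The broadened spectrum is ${\rm Im}\chi(\omega+i\Gamma)$, as in Ref. [4].

On the imaginary axis, the spectral theorem gives
$$\chi(i\Omega)=\min_x\big[\|b-x\|^2+\Omega^{-2}(x,Kx)\big].\tag{5}$$

For $S=\Pi$, the operator $K$ becomes $K_0=D^{1/2}(1-\Pi)D^{1/2}$, and
$$(x,K_0x)=\min_c\,\big(x-cn,\,D(x-cn)\big).\tag{6}$$
Inserting this in Eq. (5) gives $\min_c\sum_{\bf k}(\gamma-c)^2\lambda_{\bf k}$, where $\lambda_{\bf k}=n^2D/(D-\zeta^2)$ is the Tsuneto function. Minimizing over $c$ and continuing in frequency, we recover the formula of Refs. [2–4],
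$$\chi_0=\chi_{\gamma\gamma}-\frac{\chi_{\gamma1}^2}{\chi_{11}},\qquad \chi_{\alpha\beta}=\sum_{\bf k}\alpha_{\bf k}\beta_{\bf k}\lambda_{\bf k}.\tag{7}$$

Finally, condition (2) is equivalent to
$$Kn=0,\qquad K\ge K_r\equiv\rho^2K_0,\qquad \rho=\sqrt{1-r}.\tag{8}$$

## IV. THEORY: ATTAINABLE SPECTRA

We call a spectrum *attainable in $\mathcal V_r$* if it is a weak limit of spectra of interactions in $\mathcal V_r$. The broadened spectra then converge for every $\Gamma>0$.

**Theorem 1.** *Let $\nu$ be a positive measure on a bounded subset of $(0,\infty)$, and let $\chi$ be the susceptibility it defines through Eq. (4). Then $\nu$ is attainable in $\mathcal V_r$ if and only if*
$$\int d\nu=W\equiv\sum_{\bf k}(\gamma-\bar\gamma)^2\frac{\Delta^2}{E^3}\tag{9}$$
*and*
$$\chi(i\Omega)\ \ge\ \chi_0\big(i\Omega/\sqrt{1-r}\,\big)\qquad\text{for all }\Omega>0.\tag{10}$$
*The approximating interactions can be chosen of finite rank, and such that the $B_{1g}$ and $B_{2g}$ spectra are those of the standard theory.*

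Necessity follows directly. By Eqs. (6) and (8), the kernel of $K$ is spanned by $n$, which is orthogonal to $b$. The total weight is therefore $\|b\|^2=W$. Inserting Eq. (8) in Eq. (5) gives Eq. (10). Both relations survive weak limits. Sufficiency is proved in Appendix A, where the nodes are essential.

The band structure enters only through $\chi_0$, whose total weight is $W$. The smallest $r$ compatible with a given spectrum is thus found by comparing two curves.

### A. Shift of the whole spectrum

The mean frequency of a spectrum is
$$\bar\omega=\frac{\int{\rm Im}\chi\,d\omega}{\int{\rm Im}\chi\,d\omega/\omega}=\frac{2}{\pi W}\int_0^\infty\chi(i\Omega)\,d\Omega .$$
Integrating Eq. (10) gives
$$\bar\omega\ge\sqrt{1-r}\;\bar\omega_0,\tag{11}$$
where $\bar\omega_0$ belongs to $\chi_0$.

This bound is attained for every band structure. The purely attractive interaction $S=\Pi+r(1-\Pi)$ has $K=K_r$, and hence
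$$\chi(\omega)=\chi_0\big(\omega/\sqrt{1-r}\,\big).\tag{12}$$
The line shape and the peak height are preserved exactly. The added term is local in ${\bf k}$ up to symmetry, and is a limit of attractive interactions of finite rank.

*The mean $A_{1g}$ frequency can therefore be halved if and only if $r\ge3/4$. At $r=3/4$, a peak of $\chi_0$ at $2\Delta_0$ can be moved to $\Delta_0$ while the $B_{1g}$ peak stays in place.*

If $\nu$ is supported above some $\omega_1>0$, Eq. (10) holds as soon as $\rho^2\|K_0\|\le\omega_1^2$. Every such line shape with weight $W$ is thus attainable for some $r<1$.

### B. Shift of part of the weight

A peak that carries only part of the weight can cost less. Define
$$G(s)=\big(b,(K_r+s)^{-1}b\big)=\frac{W-\chi_0(i\sqrt s/\rho)}{s},\qquad Z_r(\omega)=\inf_{s>0}\,(\omega^2+s)\,G(s).\tag{13}$$
*The weight at or below $\omega$ never exceeds $Z_r(\omega)$, and a line at $\omega$ with any weight $Z<Z_r(\omega)$ is attainable.*

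Given Eq. (9), Eq. (10) is equivalent to $\int d\nu(\omega')/(\omega'^2+s)\le G(s)$. This proves the first statement.

For the second, note that $Z_r\le W$, and put the remaining weight $W-Z$ at a frequency $\sqrt L$. We need
$$\frac{Z}{\omega^2+s}+\frac{W-Z}{L+s}\le G(s)\qquad\text{for all }s>0.$$
Let $s_1=2W\|K_r\|/(W-Z)$. For $s\le s_1$ the inequality holds once $L$ is large, because $Z<Z_r$. For $s,L\ge s_1$ it follows from $G(s)\ge W/s-W\|K_r\|/s^2$.

Such spectra may require strongly repulsive, energy-dependent channels. We therefore turn to more restricted interactions.

## V. THEORY: POSITION OF THE PEAK

### A. Effect of weak subleading channels

If the repulsion is also limited, the spectrum is controlled at each frequency. The argument is in the spirit of the analytic bounds for composite media [18].

**Theorem 2.** *Let the subleading spectrum of $S$ in $\mathcal H$ lie in $[-r',r]$, and put $\kappa=[(1-r)(1+r')]^{1/4}$. For $\zeta=\omega+i\Gamma$ with $\omega,\Gamma>0$,*
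$$e^{-d}\le\frac{{\rm Im}\,\chi(\zeta)}{{\rm Im}\,\chi_0(\zeta/\kappa)}\le e^{d},\qquad \sinh\frac d2=\frac{\omega^2+\Gamma^2}{2\omega\Gamma}\,\sinh\Big(\frac14\ln\frac{1+r'}{1-r}\Big).\tag{14}$$

To prove this, write $K=X^T\sigma X$. Here $X=(1-\Pi)D^{1/2}$, and $\sigma=1-S$ acts on the complement of $a$, with spectrum in $[1-r,1+r']$. With $z=\zeta^2$,
$$\chi(\zeta)=\big(Xb,(XX^T-Y)^{-1}Xb\big),\qquad Y=z\,\sigma^{-1}.\tag{15}$$
Replacing $Y$ by the number $z'=z/\kappa^2$ gives $\chi_0(\zeta/\kappa)$.

Consider the normal operator $C=(Y-z')(Y-\bar z')^{-1}$. For $t>0$ we have
$$|tz-\bar z|^2=(t-1)^2|z|^2+4t({\rm Im}\,z)^2.$$
Applying this with $t=\kappa^2/\sigma$ gives $\|C\|\le\tau\equiv\tanh(d/2)$.

The case $\tau=0$ is trivial. Otherwise define, for $|w|<1$,
$$Y(w)=(z'-\bar z'wC/\tau)(1-wC/\tau)^{-1}.$$
This operator is analytic in $w$ and has strictly positive imaginary part. It equals $z'$ at $w=0$ and $Y$ at $w=\tau$. The imaginary part of Eq. (15), evaluated with $Y(w)$, is therefore a positive harmonic function on the unit disk. By Harnack's inequality, its values at $\tau$ and $0$ differ by at most a factor $(1+\tau)/(1-\tau)=e^d$. This is Eq. (14).

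As an example, take $r'=0$, $r=1/5$, and the broadening $\Gamma=0.3\Delta_0$ of Ref. [4]. Then $\kappa\simeq0.946$, with $d<0.21$ at $\omega=\Delta_0$ and $d<0.36$ at $\omega=2\kappa\Delta_0$. Suppose the standard spectrum, with broadening $\Gamma/\kappa$, is at least $1.8$ times higher at $2\Delta_0$ than at $\Delta_0/\kappa$. Since $e^{0.57}<1.8$, no interaction in this class has its maximum at $\Delta_0$.

### B. Effect of a single additional harmonic

Energy dependence of $V$ is not needed to move the peak. Fix $0<\omega<2\Delta_0$, and let $R$ be the part of the FS where $2|\Delta|>\omega$. On $R$ define
$$f=\int d\xi\,\frac{n^2D}{D-\omega^2},\qquad m=\int d\xi\,\frac{n^2D^2}{(D-\omega^2)^2},$$
and set
$$Z^*(\omega)=\min_c\int_Rd\mu\,(\gamma-c)^2\frac{f^2}{m}.\tag{16}$$

**Theorem 3.** *If $V$ is independent of $\xi$ and $\xi'$, an undamped line at $\omega$ has weight at most $Z^*(\omega)$. If $\gamma$ is not constant on $R$, this weight is attained by adding one attractive $d$-wave harmonic, with $r<1$, to the separable interaction. The resulting spectrum has no other undamped line below $2\omega_c$.*

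For the bound, let $x$ be the projection of $b$ on the eigenspace $Kx=\omega^2x$. Since $V$ is independent of energy, the eigenvalue equation gives
$$x=\frac{Dn\,\psi}{D-\omega^2},\tag{17}$$
with $\psi$ a function on the FS. Outside $R$ the denominator vanishes at some $\xi$, so square integrability forces $\psi=0$ there. Orthogonality to $n$ gives $\int d\mu\,f\psi=0$. For every $c$, the weight of the line is then
$$\frac{(b,x)^2}{\|x\|^2}=\frac{\big[\int d\mu\,(\gamma-c)f\psi\big]^2}{\int d\mu\,m\psi^2}.$$
The Cauchy–Schwarz inequality bounds this by $Z^*$.

For the construction, take the minimizing $c$, and set $\psi=(\gamma-c)f/m$ on $R$ and $\psi=0$ elsewhere. This function is bounded, because $f\le m$, and it satisfies $\int d\mu\,f\psi=0$. Define $x$ by Eq. (17), and let
$$u=Dn(\psi-\alpha),\qquad \alpha=\frac{(n,Dn\psi)}{(n,Dn)}.$$
Using $Dx=\omega^2x+Dn\psi$ and $(n,x)=0$, we find
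$$K_0x=\omega^2x+u,\qquad (n,u)=0,\qquad (u,x)=(u,D^{-1}u)+\omega^2\!\int d\mu\,f\psi^2 .$$
Hence $K=K_0-uu^T/(u,x)$ satisfies $Kn=0$ and $Kx=\omega^2x$. The corresponding $V$ is the separable interaction plus one attractive term, with the energy-independent form factor $\Delta(\psi-\alpha)$. Its subleading eigenvalue is $(u,D^{-1}u)/(u,x)<1$. The Cauchy–Schwarz inequality is now an equality, so the line has weight $Z^*$.

An eigenvector at another frequency $0<\omega_1<2\omega_c$ would have the form (17), with $\omega_1$ in place of $\omega$ and $A\psi+B$ in place of $\psi$. It must vanish near the nodes, so $B=0$. On its support both denominators are positive, so its overlap with $x$ is $A$ times a positive number. Orthogonality forces $A=0$. This completes the proof.

The line lies inside the nodal continuum, but is decoupled from it. After broadening, its height is asymptotic to $Z^*\omega/2\Gamma$, while the continuum contributes $o(1/\Gamma)$. In any window below $2\omega_c$ that contains $\omega$, the absolute maximum therefore tends to $\omega$ as $\Gamma\to0$.

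For $\omega_c\to\infty$ and $\sin\theta=\omega/2|\Delta|$, the integrals give $f=2\theta/(\sin\theta\cos\theta)$ and $m=\partial(\omega^2f)/\partial\omega^2$. Hence
$$\frac{f^2}{m}=2w(\theta),\qquad w(\theta)=\frac{2\theta^2}{\theta\tan\theta+\sin^2\theta},$$
where $w$ decreases from $1$ to $0$.

Consider two cylindrical sheets with gap $\Delta_0\cos2\phi$ and different constant vertices. The standard theory then has its peak at $2\Delta_0$. For $\omega=\Delta_0$, a fraction $(2/\pi)\arccos(1/\sqrt3)>0.60$ of the FS has $\theta\le\pi/3$, and there $w>0.85$. One additional harmonic can thus put more than half of the $A_{1g}$ weight into a line at $\Delta_0$.

### C. Effect of screening

References [4,5] disagree on how far screening shifts the $A_{1g}$ spectrum. A bound valid for all vertices can be given for the logarithmic mean frequency,
$$\ln\omega_{\log}=W^{-1}\int\ln\omega\,d\nu .$$
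Let $\omega_c\to\infty$, and let $\langle\cdot\rangle$ be the normalized FS average, with $\langle\ln|\Delta|\rangle$ finite. Screening first removes the constant part of the vertex, leaving $\tilde\gamma=\gamma-\langle\gamma\rangle$. We compare $\chi_0$ with the unscreened response $\chi_u=\chi_{\tilde\gamma\tilde\gamma}$, which has the same weight.

**Theorem 4.** *For every vertex,*
$$1\le\frac{\omega_{\log}[\chi_u]}{\omega_{\log}[\chi_0]}\le\frac{\langle\Delta^2\rangle^{1/2}}{\exp\langle\ln|\Delta|\rangle}.\tag{18}$$

For the proof, substitute $t=\xi/E$ to obtain
$$F\equiv\tfrac12\int d\xi\,\lambda(i\Omega)=\int_0^1dt\;g\big(\tfrac12\Omega\sqrt{1-t^2}\big),\qquad g(y)=\frac{\Delta^2}{\Delta^2+y^2}.$$
By Eqs. (4) and (7), the logarithm of the ratio in Eq. (18) is
$$\int_0^\infty\frac{d\Omega}{\Omega}\,\frac{\chi_u(i\Omega)-\chi_0(i\Omega)}{W}=\int_0^\infty\frac{d\Omega}{\Omega}\,\frac{\langle\tilde\gamma F\rangle^2}{\langle\tilde\gamma^2\rangle\langle F\rangle}.$$
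This is nonnegative. Since $\langle\tilde\gamma\rangle=0$, it is at most $\int(d\Omega/\Omega)\,{\rm Var}F/\langle F\rangle$.

The triangle and Cauchy–Schwarz inequalities give ${\rm Var}F/\langle F\rangle\le\int_0^1dt\,{\rm Var}\,g/\langle g\rangle$. After rescaling $\Omega$, every $t$ contributes the same integral. The identity $y\,\partial_yg=-2g(1-g)$ turns this into a total derivative:
$$\int_0^\infty\frac{dy}{y}\,\frac{{\rm Var}\,g}{\langle g\rangle}=\tfrac12\Big[\ln\langle g\rangle+\langle\ln(\Delta^2+y^2)\rangle\Big]_0^\infty=\tfrac12\ln\langle\Delta^2\rangle-\langle\ln|\Delta|\rangle .$$
This proves Eq. (18).

For $\Delta_0\cos2\phi$ on cylindrical sheets, the right side of Eq. (18) is $\sqrt2$. Frequency-dependent screening therefore cannot halve $\omega_{\log}$, whatever the vertex. The maximum of the spectrum can move further than $\omega_{\log}$, because screening may remove the singularity at $2\Delta_0$.

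## VI. COMPARISON WITH EXPERIMENT AND DISCUSSION

We first discuss the peak positions, assigning the measured $B_{1g}$ peak to $2\Delta_0$. The calculated $A_{1g}$ peaks of Ref. [4] must then be moved to about $\Delta_0$. Equation (12) achieves this with $r=3/4$ for Y-123 and $r\simeq0.61$ for Y-124. By Eq. (11), no smaller value lowers the mean frequency by the same factor. The measured positions are thus compatible with a simple $d$-wave gap, but a shift of the whole spectrum requires a strong second $d$-wave channel. We do not claim that the cuprates have one.

The intensities are a separate matter. For Y-124, Ref. [4] gives an $A_{1g}$ to $B_{1g}$ peak ratio of about $0.4$, against a measured $1.2$. Equation (12) leaves this ratio unchanged. Moreover, for $\omega_c\gg\Delta_0$, Eq. (9) becomes
$$W=2\int d\mu\,(\gamma-\langle\gamma\rangle)^2,$$
which contains neither the interaction nor the gap. Pairing modes, or the sheet-dependent gaps suggested in Ref. [4], can only redistribute this weight. A measured excess in $\int{\rm Im}\chi\,d\omega/\omega$ would require a different vertex or physics outside Eq. (1). We have not evaluated Eqs. (9) and (10) for the LDA bands or the measured spectra.

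Theorems 1 and 2 use only Eq. (4) and the presence of nodes. They carry over to Brillouin zone integrations if the term $\eta S\eta$ in Eq. (3) is neglected, as it is in Ref. [4]. If that term is kept, then
$$\chi(i\Omega)=\max_{Q\perp n}\big[2(b,Q)-(Q,(1-\eta S\eta)Q)-\Omega^2(Q,K^{-1}Q)\big].$$
For attractive interactions, $S\ge0$, this shows that Eq. (10) still holds without particle–hole symmetry, although the weight may then exceed $W$.

We have omitted impurities, retardation and short-range particle–hole interactions. An orthorhombic distortion mixes $A_{1g}$ with $B_{1g}$, so that the two spectra are no longer exactly independent.

## VII. CONCLUSIONS

For any Fermi surface, vertex and nodal $d$-wave gap, Eqs. (9) and (10) characterize the $A_{1g}$ spectra of BCS theory with a general static pairing interaction. The discrepancy found by Strohm and Cardona is not a property of the $d$-wave gap alone. Their spectrum changes by a controlled amount when the subleading channels are weak. It can be moved rigidly to half its frequency when the subleading eigenvalue reaches $3/4$ of the leading one, and no smaller value suffices. The total weight is the same for all these interactions, and provides a test of the theory that is independent of the pairing mechanism.

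## APPENDIX A: CONSTRUCTION OF THE INTERACTION

We prove sufficiency in Theorem 1. The external input is the following theorem of Ameur [19], in the form given by Theorem 1 and Lemma 1.1 of Ref. [20].

> Let $A$ and $B$ be bounded, positive, injective operators on two Hilbert spaces. Suppose that $(y_0,B(B+s)^{-1}y_0)\le(x_0,A(A+s)^{-1}x_0)$ for all $s>0$. Then there is a linear map $T$ with $Tx_0=y_0$, $\|Tx\|\le\|x\|$ and $\|B^{1/2}Tx\|\le\|A^{1/2}x\|$ for all $x$.

For real data, the real part of $T$ has the same properties. We set $\Delta_0=1$ and fix $\epsilon>0$. Let $\nu$ satisfy Eqs. (9) and (10).

*Step 1: discretization.* Round each frequency in $\nu$ up to a multiple of $\epsilon$. This increases $\chi(i\Omega)$, so both conditions still hold. The new spectrum has finitely many lines, at frequencies $\omega_j\ge\epsilon$ with weights $\beta_j^2$. On $\mathbb R^N$, put $\Lambda={\rm diag}(\omega_j)$ and $\beta=(\beta_j)$.

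Equation (10) is the hypothesis of Ameur's theorem for $A=\Lambda^2$, $x_0=\beta$, $B=K_r|_{n^\perp}$ and $y_0=b$. We obtain $T:\mathbb R^N\to n^\perp$ with
$$T\beta=b,\qquad\|Tx\|\le\|x\|,\qquad\|K_r^{1/2}Tx\|\le\|\Lambda x\| .$$

*Step 2: completion to an isometry.* Because the gap has nodes, the functions in $\mathcal H$ supported on $2E\le\epsilon^2$ form an infinite-dimensional space. Choose an isometry $J$ from $\mathbb R^N$ into this space, with range orthogonal to $n$ and to the range of $T$. Then
$$U=T+J(1-T^TT)^{1/2}$$
is an isometry into $n^\perp$.

By Eq. (9), $\|T\beta\|=\|\beta\|$. Hence $(1-T^TT)\beta=0$ and $U\beta=b$. From $K_r\le D$ and $\|x\|\le\|\Lambda x\|/\epsilon$ we obtain
$$\|K_r^{1/2}Ux\|\le\|\Lambda x\|+\epsilon^2\|x\|\le(1+\epsilon)\|\Lambda x\| .$$

*Step 3: the operator $K$.* Let $P$ project on the orthogonal complement of $n$ and of the range of $U$. Define
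$$K=(1+\epsilon)^3\,U\Lambda^2U^T+(1+1/\epsilon)\|K_r\|\,P .$$
Clearly $Kn=0$. For $v=Ux+y+cn$ with $Py=y$,
$$(v,K_rv)\le(1+\epsilon)\|K_r^{1/2}Ux\|^2+(1+1/\epsilon)\|K_r\|\,\|y\|^2\le(v,Kv).$$
Thus $K$ satisfies Eq. (8). Since $b=U\beta$, its spectrum consists of lines at $(1+\epsilon)^{3/2}\omega_j$ with weights $\beta_j^2$. This converges weakly to $\nu$ as $\epsilon\to0$.

*Step 4: regularization.* It remains to approximate $K$ by operators that come from a bounded $S$. Put $M=K-K_r\ge0$. Let $P_l$ project on the functions orthogonal to $n$ and supported on $E>1/l$, and define
$$S_l=\Pi+r(1-\Pi)-D^{-1/2}P_lMP_lD^{-1/2}.$$
This operator is bounded and satisfies Eq. (2). It corresponds to $K_r+P_lMP_l$, which converges strongly to $K$ as $l\to\infty$.

Finally, compress $S_l-\Pi$ to an increasing sequence of finite-dimensional subspaces whose union is dense in $a^\perp$. Since $r\ge0$, this preserves Eq. (2), and the corresponding operators again converge strongly. Strong convergence of uniformly bounded self-adjoint operators implies weak convergence of their spectral measures. A diagonal sequence therefore gives finite-rank interactions in $\mathcal V_r$ whose spectra tend to $\nu$.

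We set these interactions to zero outside $\mathcal H$. By Sec. III A, the $B_{1g}$ and $B_{2g}$ spectra are then those of the standard theory. This proves Theorem 1.
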